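\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\mackey}{Mackey}
\DeclareMathOperator{\ch}{Ch}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Weyl}{\textup{Weyl-}G\textup{-Sheaf}_{\Q}(SG)}
\newcommand{\Mack}{\mackey_{\Q}(G)}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{Rational Mackey functors and Weyl-$G$-sheaves\\ for profinite $G$: a short proof}
\author{Claude}
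\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sugrue proved that rational Mackey functors for a profinite group $G$ are equivalent to Weyl-$G$-sheaves over the space of closed subgroups of $G$, and deduced an algebraic model for rational $G$-spectra. We give a short and elementary proof. For an open subgroup $L$, consider the sheaf whose stalk at $K$ is the permutation module $\Q[(G/L)^K]$. An averaging argument shows that these sheaves generate. The invertibility of a triangular matrix shows that their equivariant sections are the free Mackey functors. The equivalence follows formally.
\end{abstract}

\section*{Introduction}

\subsection*{Classifying rational $G$-spectra}

For a finite group $G$, a rational Mackey functor amounts to one representation of the Weyl group $N_G(K)/K$ for each conjugacy class of subgroups $K$. This is due to Th\'evenaz and Webb \cite{TW95} and to Greenlees and May \cite[Appendix A]{GM95}, and it yields an algebraic model for rational $G$-spectra. When $G$ is profinite the closed subgroups form a space $SG$, and the representations must be assembled into a sheaf over it. Barnes \cite{Bar11} treated $G=\Z_p$. The general case is the main theorem of Sugrue's thesis \cite{Sug19}, and was presented again by Barnes and Sugrue in \cite{BS20,BS22}.

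We know of two earlier proofs. The one in \cite{Sug19,BS20} uses idempotents of Burnside rings, expressed through the M\"obius function, to turn each value $M(H)$ of a Mackey functor into a sheaf over $SH/H$. It compares these sheaves by means of a structure theorem for Mackey functors of finite groups, patches them into one sheaf over $SG$, and then computes both composites of the two functors. Balchin, Barnes and Barthel \cite{BBB24} work with $\infty$-categories. They prove continuity theorems for $G$-spectra and for derived categories of equivariant sheaves, and use them to pass to the limit from the classification for finite groups. Their argument also gives a symmetric monoidal refinement, which we do not consider.

\subsection*{Main Results}

We prove the following statement, which consists of Theorems 6.1.31 and 6.1.32 of \cite{Sug19}.

\begin{theorem*}
Let $G$ be any profinite group. The functor of equivariant sections, $\mackey(E)(H)=E(SH)^H$, is an equivalence of categories
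\[
\mackey\colon \Weyl\longrightarrow\Mack .
\]
Consequently, a zig-zag of Quillen equivalences connects rational $G$-spectra to the category $\ch(\Weyl)$ with its projective model structure.
\end{theorem*}

The two parts are Theorems \ref{thm:main} and \ref{thm:spectra}. Our contribution is the proof of the first, which occupies Sections \ref{sec:basic}--\ref{sec:equiv} and starts from the definitions. It needs no Burnside ring and no structure theory for finite groups, and no sheaves have to be patched together. We write down a sheaf $P_L$ for each open subgroup $L$ and check two things:
\begin{itemize}
\item every Weyl-$G$-sheaf is a quotient of a sum of sheaves $P_L$ (Proposition \ref{prop:generate});
\item $\mackey(P_L)$ is the free Mackey functor on one generator at $L$ (Proposition \ref{prop:free}).
\end{itemize}
The second check is short because we describe functions on $SG$ using the characteristic functions of the subspaces $SH$, rather than those of the usual basic open sets. In this basis, induction is a multiple of an orbit sum.

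Several ingredients come from earlier work. The functor $\mackey$ is Sugrue's, and Lemma \ref{lem:sections}(2) is a form of his results in \cite[Section 4.3]{Sug19}. For $G=\Z_p$ the sheaves $P_L$ are the generators $A(n)$ of \cite{Bar11}. For finite $G$, passing from a $G$-set $X$ to the modules $\Q[X^K]$ is a linear version of Burnside's marks (see \cite[Section 10.D]{BM26} for a recent account), and Lemma \ref{lem:basis} is a version of the triangularity of the table of marks. Lemma \ref{lem:span} is the easy half of the basis theorem for the Mackey algebra \cite[Section 3]{TW95}. Comparing categories through their generators is the Morita theory of Freyd \cite{Fre64}. Greenlees \cite[Section 2.1]{Gre25} uses it to compare sheaves and spectra over blocks of a compact Lie group with trivial Weyl groups.

Section \ref{sec:spectra} passes to spectra by the same route as \cite[Chapter 3]{Sug19}. The thesis also states a separate formula for the injective dimension of the model. We do not reprove that formula: Section \ref{sec:dim} uses the sheaves $P_L$ to show that it fails for $G=\Z_p\times\Z_q$.

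\section{Basic Definitions}\label{sec:basic}

This section introduces the two categories and proves three preliminary lemmas. Throughout, $G$ is a profinite group. The letters $H$, $J$, $L$ denote open subgroups, $N$ an open normal subgroup, and $K$ a closed subgroup. We write ${}^gK=gKg^{-1}$ and $K^g=g^{-1}Kg$.

\subsection{Mackey functors}

\begin{definition}\label{def:mackey}
A rational \textbf{$G$-Mackey functor} $M$ consists of $\Q$-modules $M(H)$ and linear maps
\[
R^H_J\colon M(H)\to M(J),\qquad I^H_J\colon M(J)\to M(H),\qquad C_g\colon M(H)\to M({}^gH),
\]
for $J\leq H$ and $g\in G$, subject to four axioms.
\begin{enumerate}
\item The maps $R^H_H$, $I^H_H$ and $C_h$, for $h\in H$, are the identity of $M(H)$.
\item $R^J_LR^H_J=R^H_L$ and $I^H_JI^J_L=I^H_L$ for $L\leq J\leq H$, and $C_gC_{g'}=C_{gg'}$.
\item $C_gR^H_J=R^{{}^gH}_{{}^gJ}C_g$ and $C_gI^H_J=I^{{}^gH}_{{}^gJ}C_g$.
\item $R^H_JI^H_L=\sum_{y\in J\backslash H/L}I^J_{J\cap{}^yL}\,C_y\,R^L_{J^y\cap L}$ for $J,L\leq H$.
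\end{enumerate}
Morphisms are families of linear maps commuting with $R$, $I$ and $C$. We obtain an abelian category $\Mack$, in which kernels, cokernels and direct sums are formed one subgroup at a time.
\end{definition}

\begin{construction}\label{con:free}
Let $\mu$ be the $\Q$-linear category whose objects are the open subgroups, with the symbols $R$, $I$, $C$ as generating morphisms and the four axioms as relations. By definition, a Mackey functor is a linear functor from $\mu$ to $\Q$-modules. Put $A_L=\mu(L,-)$ and let $a_L\in A_L(L)$ be the identity. By the Yoneda lemma, evaluation at $a_L$ gives $\Hom(A_L,M)\cong M(L)$. In particular every Mackey functor is a quotient of a direct sum of these \textbf{free Mackey functors}.

Let $B(H,L)$ be the set of pairs $(J,x)$, where $x\in G/L$ and $J$ is an open subgroup of $H$ fixing $x$. The group $H$ acts on it by $h(J,x)=({}^hJ,hx)$, with finite orbits. For such a pair, with $x=gL$, we have $J\leq{}^gL$ and we set
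\[
w^H_{J,x}=I^H_J\,R^{{}^gL}_J\,C_g\,a_L\in A_L(H).
\]
By (1) and (2), this does not depend on the choice of $g$.
\end{construction}

\begin{lemma}\label{lem:span}
The elements $w^H_{J,x}$ span $A_L(H)$, and $w^H_{J,x}$ depends only on the $H$-orbit of $(J,x)$.
\end{lemma}
\begin{proof}
For $g\in G$ and $H'\leq H\leq H''$, the axioms give
\[
C_gw^H_{J,x}=w^{{}^gH}_{{}^gJ,\,gx},\qquad
I^{H''}_Hw^H_{J,x}=w^{H''}_{J,x},\qquad
R^H_{H'}w^H_{J,x}=\sum_{y\in H'\backslash H/J}w^{H'}_{H'\cap{}^yJ,\,yx}.
\]
So the spans form a subfunctor of $A_L$. It contains $a_L=w^L_{L,eL}$, hence is all of $A_L$. The second claim is the first formula with $g\in H$.
\end{proof}

\subsection{The space of closed subgroups}

The set $SG$ of closed subgroups is topologised as the inverse limit of the finite sets $S(G/N)$ along the maps $K\mapsto KN/N$. It is a profinite space on which $G$ acts continuously by conjugation. Let $C(SG,\Q)$ be the ring of locally constant functions. By compactness, each such function of $K$ depends only on $KN$, for some $N$.

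Let $\chi_H$ be the characteristic function of $SH=\{K\mid K\leq H\}$. If $N\leq H$, then $K\leq H$ exactly when $KN\leq H$, so $\chi_H\in C(SG,\Q)$. We have
\[
\chi_H\chi_J=\chi_{H\cap J},\qquad g\chi_H=\chi_{{}^gH}.
\]

\begin{lemma}\label{lem:basis}
The functions $\chi_J$, for $J\leq H$ open, form a basis of $\chi_HC(SG,\Q)$.
\end{lemma}
\begin{proof}
Fix $N$. Functions of $KN$ are the same as functions on the finite set of subgroups containing $N$. List these subgroups by decreasing index. The matrix of values $\chi_J(J')$ is then triangular with ones on the diagonal, so the $\chi_J$ with $J\geq N$ form a basis of the functions of $KN$. Taking the union over $N$ proves the case $H=G$. The general case follows from $\chi_H\chi_J=\chi_{H\cap J}$.
\end{proof}

\subsection{Weyl-$G$-sheaves}

\begin{definition}
A \textbf{$G$-sheaf} over $SG$ is a sheaf space (\'etale space) of $\Q$-modules $p\colon E\to SG$ with a continuous action of $G$ on $E$, such that $p$ is equivariant and each map $g\colon E_K\to E_{{}^gK}$ is linear. It is a \textbf{Weyl-$G$-sheaf} if every $K$ acts trivially on the stalk $E_K$. Morphisms are the equivariant maps of sheaves, and $\Weyl$ is the resulting category.
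\end{definition}

An action is the same as an isomorphism, satisfying the cocycle condition, between the pullbacks of $E$ along the projection and the action map $G\times SG\to SG$. Pullback is exact and preserves direct sums. So kernels, cokernels and direct sums of $G$-sheaves are those of the underlying sheaves. They are computed on stalks, and therefore preserve the Weyl condition. Thus $\Weyl$ is an abelian category with direct sums.

Let $\Gamma E$ be the $C(SG,\Q)$-module of global sections. The group $G$ acts on it by $(gs)(K)=g\,s(K^g)$, and $g(fs)=(gf)(gs)$ for $f\in C(SG,\Q)$.

\begin{lemma}\label{lem:sections}
Let $E$ be a $G$-sheaf over $SG$.
\begin{enumerate}
\item Every element of a stalk is a value of some global section.
\item Every global section is fixed by some open normal subgroup.
\item The functor $\Gamma$ is exact and preserves direct sums.
\end{enumerate}
\end{lemma}
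\begin{proof}
(1) Represent the germ on a closed and open neighbourhood, and extend by zero.

(2) The continuous maps $(g,K)\mapsto g\,s(K)$ and $(g,K)\mapsto s({}^gK)$ have the same composite with the local homeomorphism $p$, so they agree on an open subset of $G\times SG$. This subset contains $\{e\}\times SG$. By compactness it contains $N\times SG$ for some $N$.

(3) The functor $\Gamma$ is left exact. Locally, a section of a quotient lifts, and a section of a direct sum lies in finitely many summands. Both statements then hold globally, because every open cover of $SG$ is refined by a finite partition into open sets.
\end{proof}

\section{Correspondence}\label{sec:corr}

Here we construct the functor from sheaves to Mackey functors, and then the sheaves that represent its values.

\subsection{From Weyl-$G$-sheaves to Mackey functors}

\begin{construction}
For a Weyl-$G$-sheaf $E$, set $\mackey(E)(H)=(\chi_H\Gamma E)^H$, with structure maps
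\[
R^H_Js=\chi_Js,\qquad I^H_Js=\sum_{h\in H/J}hs,\qquad C_gs=gs .
\]
Extension by zero identifies $\chi_H\Gamma E$ with $E(SH)$, so this is the functor of \cite[Construction 5.1.2]{Sug19}.
\end{construction}

\begin{lemma}\label{lem:exact}
This defines an exact functor $\Weyl\to\Mack$ which preserves direct sums.
\end{lemma}
\begin{proof}
Axioms (1)--(3) follow at once from $\chi_H\chi_J=\chi_{H\cap J}$ and $g\chi_H=\chi_{{}^gH}$, together with the fact that transversals for $H/J$ and $J/L$ multiply to give one for $H/L$. For (4), let $s\in\mackey(E)(L)$ and split $H/L$ into $J$-orbits:
\[
\chi_J\sum_{h\in H/L}hs=\sum_{y\in J\backslash H/L}\ \sum_{j\in J/(J\cap{}^yL)}jy\,(\chi_{J^y}s).
\]
Since $s=\chi_Ls$, the bracket is $R^L_{J^y\cap L}s$, as required.

By Lemma \ref{lem:sections}(2), orbits in $\Gamma E$ are finite. Sending $s$ to the average of the $H$-orbit of $\chi_Hs$ is a natural linear projection of $\Gamma E$ onto $\mackey(E)(H)$. So $\mackey(-)(H)$ is a direct summand of $\Gamma$, and Lemma \ref{lem:sections}(3) finishes the proof.
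\end{proof}

\subsection{Fixed point sheaves}

\begin{construction}
Inside the constant sheaf $SG\times\Q[G/L]$, with its diagonal action, let
\[
P_L=\bigl\{(K,v)\ \big|\ v\in\Q[(G/L)^K]\bigr\}.
\]
A point $x\in G/L$ with stabiliser $G_x$ lies in $(G/L)^K$ exactly when $K$ lies in the closed and open set $SG_x$. Hence $P_L$ is a subsheaf. It is stable under $G$, and $K$ acts trivially on $\Q[(G/L)^K]$, so it is a Weyl-$G$-sheaf. Its global sections are
\begin{equation}\label{eq:sections}
\Gamma P_L=\bigoplus_{x\in G/L}\chi_{G_x}C(SG,\Q)\cdot x .
\end{equation}
We write $u_L=\chi_L\cdot eL$, which is an element of $\mackey(P_L)(L)$.
\end{construction}

\begin{lemma}\label{lem:represent}
Evaluation at $u_L$ is a bijection $\Hom(P_L,E)\to\mackey(E)(L)$.
\end{lemma}
\begin{proof}
The basis element $gL$ of $(P_L)_K$ is the value $(gu_L)(K)$. A morphism taking $u_L$ to $s$ must therefore be given by $(K,gL)\mapsto(gs)(K)$, which proves injectivity. Conversely, let $s\in\mackey(E)(L)$. As $s$ is $L$-fixed, this formula extends to a well defined equivariant map which is linear on stalks. As $s$ vanishes outside $SL$, the map carries each section $gu_L$ to $gs$. It is continuous, since the values of the sections $gu_L$ span every stalk.
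\end{proof}

\section{Equivalence}\label{sec:equiv}

We now establish the two properties of $P_L$ announced in the introduction and deduce the main theorem. The Weyl condition enters through the first of them.

\begin{proposition}\label{prop:generate}
Every Weyl-$G$-sheaf $E$ is a quotient of a direct sum of sheaves of the form $P_L$.
\end{proposition}
\begin{proof}
It is enough to show that each $a\in E_K$ is in the image of some map $P_L\to E$. By Lemma \ref{lem:sections}, there is a global section $s$ with $s(K)=a$, and it is fixed by some $N$. Put $L=KN$ and choose a transversal $k_1,\dots,k_n$ for $L/N$ inside $K$. Then
\[
t=\frac1n\sum_{i=1}^nk_i(\chi_Ls)
\]
lies in $\mackey(E)(L)$. Since $K$ fixes $a$, we have $t(K)=\frac1n\sum_ik_ia=a$. The map $P_L\to E$ which corresponds to $t$ under Lemma \ref{lem:represent} sends $u_L(K)$ to $a$.
\end{proof}

\begin{proposition}\label{prop:free}
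The map $A_L\to\mackey(P_L)$ taking $a_L$ to $u_L$ is an isomorphism.
\end{proposition}
\begin{proof}
Fix $H$. By \eqref{eq:sections} and Lemma \ref{lem:basis}, the sections $\chi_J\cdot x$, for $(J,x)\in B(H,L)$, form a basis of $\chi_H\Gamma P_L$. The group $H$ permutes this basis as it permutes $B(H,L)$. So the orbit sums form a basis of the module of invariants, which is $\mackey(P_L)(H)$.

Our map sends $w^H_{J,x}$ to
\[
\sum_{h\in H/J}h(\chi_J\cdot x),
\]
which is the orbit sum of $\chi_J\cdot x$ multiplied by the positive integer $[\stab_H(J,x):J]$. Take one pair $(J,x)$ from each orbit. By Lemma \ref{lem:span}, the corresponding elements $w^H_{J,x}$ span $A_L(H)$. A linear map that sends a spanning family to a basis is an isomorphism.
\end{proof}

\begin{theorem}\label{thm:main}
For every profinite group $G$, the functor
\[
\mackey\colon\Weyl\longrightarrow\Mack
\]
is an equivalence of categories.
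\end{theorem}
\begin{proof}
Consider the map
\[
\Hom(E,E')\longrightarrow\Hom\bigl(\mackey(E),\mackey(E')\bigr).
\]
It is bijective when $E=P_L$: by Lemma \ref{lem:represent} and Proposition \ref{prop:free}, evaluation at $u_L$ identifies both sides with $\mackey(E')(L)$. By Lemma \ref{lem:exact}, both sides turn direct sums and cokernels in $E$ into products and kernels. Applying Proposition \ref{prop:generate} twice presents any $E$ as the cokernel of a map between sums of sheaves $P_L$. Hence the functor is full and faithful.

Any Mackey functor $M$ is the cokernel of a map between sums of free Mackey functors. By Proposition \ref{prop:free} and fullness, we may take this map to be $\mackey(f)$, for a map $f$ between sums of sheaves $P_L$. Then $M\cong\mackey(\coker f)$ by exactness.
\end{proof}

\begin{remark}
We have divided only by indices of open subgroups. The same proof therefore works over any commutative ring in which these indices are invertible.
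\end{remark}

\section{Rational $G$-Spectra}\label{sec:spectra}

In this section we deduce the algebraic model. A $G$-spectrum means an orthogonal $G$-spectrum on a complete universe, and we abbreviate $\Sigma^\infty G/H_+$ to $G/H_+$. We quote four standard results.

\begin{enumerate}
\item[(a)] There is a cofibrantly generated, proper, topological (hence simplicial), stable model category of rational $G$-spectra. Its weak equivalences are the maps inducing isomorphisms on $\pi^H_*(-)\otimes\Q$ for all open $H$. The objects $G/H_+$ represent these functors and are compact generators. See \cite[Theorem 4.4 and Lemma 4.6]{Fau08} and \cite[Section 2]{Bar11}.

\item[(b)] For finite based $G$-complexes $X$ and $Y$, the integral stable maps from $X$ to $Y$ are $\colim_V[S^V\wedge X,S^V\wedge Y]^G$. Here $V$ runs over the finite dimensional subrepresentations of the universe, each of which factors through a finite quotient of $G$. See \cite[Corollary 7.2]{Fau08}.

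\item[(c)] Suppose that $G$ is finite. Precomposition with projections, transfers and conjugations of orbits satisfies the axioms of Definition \ref{def:mackey}. The graded module $[G/H_+,G/L_+]^G_*\otimes\Q$ is concentrated in degree zero. It has a basis consisting of the composites
\begin{equation}\label{eq:stable}
G/H_+\xrightarrow{\ \text{transfer}\ }G/J_+\xrightarrow{\ eJ\mapsto x\ }G/L_+,
\end{equation}
one for each $H$-orbit of pairs $(J,x)\in B(H,L)$. See \cite[Section V.9]{LMS86} and \cite[Appendix A]{GM95}.

\item[(d)] Suppose that a simplicial, cofibrantly generated, proper, stable model category has a set of compact generators, and that the graded maps between them are concentrated in degree zero. Let $\mathfrak O$ be the full subcategory of the homotopy category on these generators. Then a zig-zag of Quillen equivalences connects the model category to chain complexes of additive functors $\mathfrak O^{\mathrm{op}}\to\mathrm{Ab}$, with the projective model structure. See \cite[Theorem 5.1.1]{SS03}.
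\end{enumerate}

In the \textbf{projective model structure}, the weak equivalences are the homology isomorphisms and the fibrations are the degreewise epimorphisms.

\begin{theorem}\label{thm:spectra}
For every profinite group $G$, a zig-zag of Quillen equivalences connects rational $G$-spectra to $\ch(\Weyl)$ with the projective model structure. In particular, the homotopy category of rational $G$-spectra is equivalent to the derived category of $\Weyl$.
\end{theorem}
\begin{proof}
Let $\mathfrak O$ be the full subcategory of the rational homotopy category on the objects $G/H_+$. By (b), inflation gives an isomorphism
\[
\colim_{N\leq H\cap L}\,[G/H_+,G/L_+]^{G/N}_*\otimes\Q\ \cong\ [G/H_+,G/L_+]^G_*\otimes\Q .
\]
By (c), the right hand side is concentrated in degree zero. Inflation preserves composition, projections and conjugations. It also preserves transfers, since these are Pontryagin--Thom collapse maps for embeddings of finite orbits in representations.

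Each instance of an axiom in Definition \ref{def:mackey} involves finitely many open subgroups, so it is inflated from a finite quotient. We therefore have a linear functor $\mu\to\mathfrak O^{\mathrm{op}}$ which takes $H$ to $G/H_+$ and $w^H_{J,x}$ to the composite \eqref{eq:stable}. The set $B(H,L)$ is the directed union of the corresponding sets for the groups $G/N$. So, by (c) and the colimit formula, the composites \eqref{eq:stable}, one for each orbit, form a basis of $\mathfrak O(G/H_+,G/L_+)$. Lemma \ref{lem:span} now shows that $\mu\to\mathfrak O^{\mathrm{op}}$ is an isomorphism.

An additive functor on $\mu$ is automatically a linear functor to $\Q$-modules. Hence (a) and (d) connect rational $G$-spectra to $\ch(\Mack)$. The equivalence of Theorem \ref{thm:main}, like any equivalence of abelian categories, preserves and reflects homology isomorphisms and epimorphisms. It therefore carries the projective model structure across.
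\end{proof}

\section{Injective dimension}\label{sec:dim}

We close with a consequence of Proposition \ref{prop:generate} which is not needed above. The argument is modelled on Kaplansky's proof that countably generated ideals of a von Neumann regular ring are projective \cite{Kap58}. We use Baer's criterion \cite[Proposition V.2.9]{Ste75}: in a Grothendieck category with a given family of generators, an object is injective if every map to it from a subobject of a generator extends to that generator.

\begin{proposition}
If $G$ has countably many open subgroups, then $\Weyl$ has injective dimension at most one.
\end{proposition}
\begin{proof}
Each $P_L$ is projective by Lemmas \ref{lem:exact} and \ref{lem:represent}. We claim that so is every subobject $D\subseteq P_L$. The module $\Gamma P_L$ is countable by \eqref{eq:sections} and Lemma \ref{lem:basis}, so we can list the global sections of $D$ as $s_1,s_2,\dots$. Let $D_n$ be the subsheaf spanned by the finitely many sections $gs_i$ with $g\in G$ and $i\leq n$. Then $D=\bigcup_nD_n$ by Lemma \ref{lem:sections}(1).

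The subspace $(D_n)_K$ of $\Q[G/L]$ is a locally constant function of $K$. So orthogonal projection, with $G/L$ as an orthonormal basis, is a continuous equivariant retraction $P_L\to D_n$. Thus $D_n$ is projective and is a summand of $D_{n+1}$. It follows that $D$ is a direct sum of projectives, proving the claim.

Our category is a Grothendieck category by Theorem \ref{thm:main}, so any object $E$ embeds in an injective object $I$. For $D\subseteq P_L$, a map $D\to I/E$ lifts to $I$, and the lift extends to $P_L$. By Baer's criterion, $I/E$ is injective.
\end{proof}

\begin{remark}
Let $G=\Z_p\times\Z_q$ for distinct primes $p$ and $q$. Then $SG$ is a product of two convergent sequences, and has Cantor--Bendixson rank $3$ in the convention of \cite{Sug19}. The formula in \cite[Theorem 8.2.8]{Sug19}, repeated in \cite{BS22}, predicts injective dimension $2$. The proposition shows that the dimension is at most $1$. The equivalence and the algebraic model are unaffected.
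\end{remark}

\begin{thebibliography}{BBB24}

\bibitem[Bar11]{Bar11}
D.~Barnes.
\newblock Rational $\Z_p$-equivariant spectra.
\newblock {\em Algebr. Geom. Topol.}, 11(4):2107--2135, 2011.

\bibitem[BBB24]{BBB24}
S.~Balchin, D.~Barnes, and T.~Barthel.
\newblock Profinite equivariant spectra and their tensor-triangular geometry.
\newblock arXiv:2401.01878, 2024.

\bibitem[BM26]{BM26}
P.~Balmer and H.~Mutlu.
\newblock Mackeyfication of equivariant categories I.
\newblock arXiv:2607.11767, 2026.

\bibitem[BS20]{BS20}
D.~Barnes and D.~Sugrue.
\newblock The equivalence between rational $G$-sheaves and rational $G$-Mackey functors for profinite $G$.
\newblock arXiv:2002.11745, 2020.

\bibitem[BS22]{BS22}
D.~Barnes and D.~Sugrue.
\newblock Classifying rational $G$-spectra for profinite $G$.
\newblock arXiv:2208.11161, 2022.

\bibitem[Fau08]{Fau08}
H.~Fausk.
\newblock Equivariant homotopy theory for pro-spectra.
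\newblock {\em Geom. Topol.}, 12(1):103--176, 2008.

\bibitem[Fre64]{Fre64}
P.~Freyd.
\newblock {\em Abelian categories}.
\newblock Harper \& Row, New York, 1964.

\bibitem[GM95]{GM95}
J.~P.~C. Greenlees and J.~P. May.
\newblock Generalized Tate cohomology.
\newblock {\em Mem. Amer. Math. Soc.}, 113(543), 1995.

\bibitem[Gre25]{Gre25}
J.~P.~C. Greenlees.
\newblock Rational $G$-spectra over blocks with finite Weyl groups.
\newblock arXiv:2508.07752, 2025.

\bibitem[Kap58]{Kap58}
I.~Kaplansky.
\newblock On the dimension of modules and algebras, X. A right hereditary ring which is not left hereditary.
\newblock {\em Nagoya Math. J.}, 13:85--88, 1958.

\bibitem[LMS86]{LMS86}
L.~G. Lewis, Jr., J.~P. May, and M.~Steinberger.
\newblock {\em Equivariant stable homotopy theory}, volume 1213 of {\em Lecture Notes in Mathematics}.
\newblock Springer-Verlag, Berlin, 1986.
\newblock With contributions by J.~E. McClure.

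\bibitem[SS03]{SS03}
S.~Schwede and B.~Shipley.
\newblock Stable model categories are categories of modules.
\newblock {\em Topology}, 42(1):103--153, 2003.

\bibitem[Ste75]{Ste75}
B.~Stenstr\"om.
\newblock {\em Rings of quotients}.
\newblock Springer-Verlag, 1975.

\bibitem[Sug19]{Sug19}
D.~Sugrue.
\newblock {\em Rational $G$-spectra for profinite $G$}.
\newblock PhD thesis, Queen's University Belfast, 2019. arXiv:1910.12951.

\bibitem[TW95]{TW95}
J.~Th\'evenaz and P.~Webb.
\newblock The structure of Mackey functors.
\newblock {\em Trans. Amer. Math. Soc.}, 347(6):1865--1961, 1995.

\end{thebibliography}
\end{document}
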